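# Soft Gluon Emission from the Charm Loop and Parity Violating Asymmetries in $B\to X_s\ell^+\ell^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the nonfactorizable charm-loop contribution to the forward-backward and left-right asymmetries in inclusive $B\to X_s\ell^+\ell^-$ at low $q^2$. The result holds to all orders in $m_b\Lambda/m_c^2$, at leading power and lowest order in $\alpha_s$. It supplies the nonlocal interference with $O_9$ and $O_{10}$ that is missing from current predictions. For longitudinal photons, a new chromomagnetic soft function and a two-gluon term enter at the same order. We also bound the shift of the forward-backward zero in terms of the range, or the total variation, of a single known soft operator's matrix element.

---

Ahmady [1] studied long-distance (LD) charm effects in the forward-backward and lepton polarization asymmetries [2] of $B\to X_s\ell^+\ell^-$, using a vector meson model with a momentum dependent photon coupling. The shifts were small, and the LD effect near the zero of the forward-backward asymmetry was judged negligible. In that model the LD effect is one function of $q^2$ added to the coefficient of the vector lepton current. This factorizable part is now taken from $e^+e^-$ data [3,4].

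The nonfactorizable part, in which the charm loop emits soft gluons, is known only in part. Following Voloshin [5], Buchalla, Isidori and Rey [6] obtained the first term of its local expansion. The expansion parameter $m_b\Lambda/(4m_c^2-q^2)$ is of order one, so a nonlocal ("resolved") treatment is needed [7,8]. This has been carried out for the interference with the dipole operator $O_7$ [7,9,10], and radiative corrections are under study for $B\to X_s\gamma$ [11]. The interference with $O_9$ was left open in [9]. The interference with $O_{10}$, which is the one that enters the numerators of both asymmetries, is listed as unavailable in [4]. The standard predictions [12] omit the local term and assign a 5% resolved uncertainty, with $\pm0.06\ {\rm GeV}^2$ on the zero.

In this letter, we calculate both missing terms. The result is eq. (14), and its consequences for the asymmetries are (19), (21), (23) and (24). We use the power counting of [9],
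$$q^2\sim m_c^2\sim m_b\Lambda,\qquad \lambda=\Lambda/m_b\ll1 .$$
As in [7,9], the matching is done at lowest order, with the soft gluon field treated as a background. We set $m_s=m_\ell=0$ and impose no hadronic mass cut.

The relevant part of the effective Lagrangian is
$$
\begin{aligned}
\mathcal L=-\frac{G_F}{\sqrt2}V_{cs}^*V_{cb}\Big\{&C_1\,\bar sL_\mu b\;\bar cL^\mu c+C_2\,\bar s_iL_\mu b_j\;\bar c_jL^\mu c_i\\
&+\frac{\alpha}{2\pi}\Big[\bar sL_\mu b\;\bar\ell\gamma^\mu(C_9+C_{10}\gamma_5)\ell+2m_bC_7\,\bar sT_\mu b\;\bar\ell\gamma^\mu\ell\Big]\Big\},
\end{aligned}\tag{1}
$$
where $L_\mu=\gamma_\mu(1-\gamma_5)$ and $T_\mu=-i\sigma_{\mu\nu}(1+\gamma_5)q^\nu/q^2$. Without gluons, the charm loop replaces $C_9$ by $C_9^{\rm eff}=C_9+(3C_1+C_2)h(q^2)$, with [13]
$$
h(q^2)=-\frac83\int_0^1du\,u\bar u\,\ln(m_c^2-u\bar uq^2-i0)+\text{const},\qquad \bar u=1-u. \tag{2}
$$

We work in the $B$ rest frame with $\vec q$ along $+z$. Let $n=(1,0,0,-1)$, $\bar n=(1,0,0,1)$ and $s=q^2/m_b^2$, so that $n\cdot q=m_b$ and $\bar n\cdot q=sm_b$ at leading order. Let $\chi=(\chi_\uparrow,\chi_\downarrow)$ be the static $b$ field. The $s$ quark moves along $-z$ with left-handed spinor $(1,0)$. Hence $\bar sL^\mu b\propto\chi_\uparrow n^\mu+\chi_\downarrow(0,-1,i,0)^\mu$.

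This current couples to two polarizations, $\epsilon_T^*=(0,1,i,0)/\sqrt2$ and $\epsilon_L=q/\sqrt{q^2}-\sqrt s\,n$. We write the hadronic current $V^\mu$ that multiplies $\bar\ell\gamma_\mu\ell$ as
$$
\begin{aligned}
\epsilon_T^*\cdot V&=\sqrt2\,(T_0\chi_\downarrow+X_T),& T_0&=C_9^{\rm eff}+2C_7/s,\\
\epsilon_L\cdot V&=(L_0\chi_\uparrow+X_L)/\sqrt s,& L_0&=C_9^{\rm eff}+2C_7 .
\end{aligned}\tag{3}
$$
The operators $X_{T,L}$ contain the soft gluons. The loop also produces photons of the opposite transverse helicity. The local currents do not at leading power, so that amplitude has nothing to interfere with.

To find $X_{T,L}$ we use light-front perturbation theory [14]. The $c\bar c$ pair is created at the origin and travels near the ray $x=r\bar n$, $r>0$. Its lifetime is $r\sim1/\Lambda$, its transverse size is $x_\perp\sim\lambda^{1/2}/\Lambda$, and its thickness is $\bar n\cdot x\sim1/m_b$. Our conventions are $iD=i\partial+gA$, $G^{i0}=E^i$ and $G^{ij}=-\epsilon^{ijk}B^k$. The Dirac equation gives the Hamiltonian for evolution in $r$ of a quark with $n\cdot p=P\sim m_b$:
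$$
H=-g\,\bar n\cdot A+\frac{(p_\perp+gA_\perp)^2+m_c^2+g\sigma^3B^3}{P}+O(\Lambda\lambda^{3/2}). \tag{4}
$$
Choose the gauge in which $\bar n\cdot A=0$ on the ray and $y\cdot A(r\bar n+y)=0$ for $y$ in the span of $n$ and the transverse plane. In any other gauge, the fields below are joined to the origin by Wilson lines along the ray.

Relative to the free Hamiltonian, which is of order $\Lambda$, (4) contains three kinds of interaction through order $\lambda$:

- the dipole term $g\,x_\perp\cdot\mathcal F(r)$, of order $\lambda^{1/2}$, where $\mathcal F=(\vec E+\hat z\times\vec B)_\perp$;
- the magnetic term $g\sigma^3B^3(r)/P$, of order $\lambda$;
- spin-independent terms linear in the field strength, of order $\lambda$. They come from $p_\perp\cdot A_\perp$, $x_\perp x_\perp\nabla_\perp\mathcal F$ and $(\bar n\cdot x)E^3$.

The third kind does not contribute. Between the leading vertices it acts equally on the two opposite-helicity states of the pair, so it sees only the vector part of $\bar cL^\mu c$. The amplitude for two vector currents and one gluon vanishes by charge conjugation.

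Let the quark carry the fraction $u$ of $n\cdot q$. Let $\rho$ be the transverse separation of the pair, $p$ its conjugate momentum and $R$ the center of mass. The color state is a matrix $M$, initially $M=C_1(\bar sb)\mathbf 1+C_2\,b\,\bar s$, and the photon takes its trace. The dipole term acts as
$$
M\ \mapsto\ gR\cdot[\mathcal F,M]+g\rho\cdot(\bar u\,\mathcal FM+u\,M\mathcal F). \tag{5}
$$
The $R$ term drops out through order $\lambda$. If it acts last, its trace is zero. If it acts first and the $\rho$ term follows, the single factor $\rho$ averages to zero.

The weak current creates a quark of negative helicity and an antiquark of positive helicity. With $a_\pm=a^1\pm ia^2$ for any transverse vector, their spinors are proportional to $(-p_-/um_b,\,1)$ and $(p_-/\bar um_b,\,1)$. The Fierz identity $(a^\dagger\bar\sigma^\mu b)(c^\dagger\bar\sigma_\mu d)=2\det(a,c)^*\det(b,d)$ gives the weak vertex $\Gamma_W$. The annihilation current $J$ of these spinors has $n\cdot J=2$ and $\epsilon_T^*\cdot J=\sqrt2\,p_+/\bar um_b$, while current conservation gives $\epsilon_L\cdot J=-\sqrt s\,n\cdot J$. In the normalization (3), the vertices are therefore
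$$
\Gamma_W=\chi_\uparrow-\frac{p_-}{\bar um_b}\chi_\downarrow,\qquad \Gamma_L=1,\qquad \Gamma_T=-\frac1s\,\frac{p_+}{2\bar um_b}. \tag{6}
$$
Equal-helicity pairs and instantaneous terms require both vertices to be transverse. At our order they contribute only without gluons, and are already contained in $h$.

Write each field on the ray as $\Phi(r)=\int d\omega\,e^{i\omega r}\hat\Phi(\omega)$. Let $\omega$ be the frequency of the last interaction and $\omega'$ that of the one before it. After multiplication by $u\bar um_b$, the energy denominators are
$$
D_j=p^2+m_c^2-u\bar u\,q_j^2-i0,\qquad (q_0^2,q_1^2,q_2^2)=\big(q^2,\ q^2+m_b\omega,\ q^2+m_b(\omega+\omega')\big).
$$
The interaction, apart from the color ordering in (5), is $W=u\bar um_b\,g\rho\cdot\mathcal F-gB^3$. In the magnetic term the quark and antiquark add, since $u\bar u(1/u+1/\bar u)=1$. The loop amplitude is
$$
\frac83\int_0^1du\,u\bar u\ \,4\pi\,{\rm tr}\Big\langle\rho=0\Big|\,\Gamma_{T,L}\Big[\frac1{D_0}-\frac1{D_0}W\frac1{D_1}+\frac1{D_0}W\frac1{D_1}W\frac1{D_2}\Big]\Gamma_W\Big|\rho=0\Big\rangle . \tag{7}
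$$
For a function of $p$, the operation $4\pi\langle\rho=0|\cdots|\rho=0\rangle$ is the azimuthal average followed by $\int_0^\infty dp^2$. The factor $8/3$ is fixed by requiring that the longitudinal term without gluons reproduce (2).

Each of $p/m_b$ and the dipole interaction costs $\lambda^{1/2}$. Odd powers of $\lambda^{1/2}$ are odd in the transverse variables or in $m_c$ and drop out. Exactly four terms with gluons remain at order $\lambda$:

- (a) $\Gamma_T$ with one dipole interaction;
- (b) $\Gamma_L$ with one dipole interaction and the $\chi_\downarrow$ part of $\Gamma_W$;
- (c) $\Gamma_L$ with the magnetic interaction;
- (d) $\Gamma_L$ with two dipole interactions.

To evaluate them we use $\rho=i\nabla_p$, so that $\rho D^{-1}=-2ip/D^2$, and the azimuthal average $p_\pm\,p\cdot\mathcal F\to p^2\mathcal F_\pm/2$. In (b) we integrate by parts in $p$. With $M_\tau^2=m_c^2-u\bar u(q^2+\tau m_b\omega)-i0$, Feynman parametrization gives
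$$
\int_0^\infty dp^2\Big\{\frac{p^2}{D_0D_1^2},\ \frac{p^2}{D_0^2D_1},\ \frac1{D_0D_1}\Big\}=\int_0^1\frac{d\tau}{M_\tau^2}\,\{\tau,\ 1-\tau,\ 1\}.
$$
The first three terms, each multiplied by $C_2$ from the color trace, are then
$$
\begin{aligned}
\text{(a)}&=-\frac{4i}{3s}\,g\mathcal F_+\chi_\uparrow\int du\,u^2\bar u\int\frac{\tau\,d\tau}{M_\tau^2},\\
\text{(b)}&=\frac{8i}{3}\,g\mathcal F_-\chi_\downarrow\int du\,u^2\bar u\int\frac{(1-\tau)\,d\tau}{M_\tau^2},\\
\text{(c)}&=\frac83\,gB^3\chi_\uparrow\int du\,u\bar u\int\frac{d\tau}{M_\tau^2}.
\end{aligned}\tag{8}
$$
By symmetry, $u^2\bar u$ may be replaced by $u\bar u/2$. We define
$$
F(q^2)=6m_c^2\int_0^1\frac{u\bar u\,du}{m_c^2-u\bar uq^2-i0},\qquad K_i(\omega)=\int_0^1d\tau\,w_i(\tau)\,F(q^2+\tau m_b\omega), \tag{9}
$$
with $w_1=2\tau$, $w_2=2(1-\tau)$ and $w_3=1$. We also write $K_i[\Phi]=\int d\omega\,K_i(\omega)\hat\Phi(\omega)$.

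In (d), the two factors $\rho$ act outward on $D_0^{-1}$ and $D_2^{-1}$ and give $4p^ip^j\to2p^2\delta^{ij}$. The color trace is ${\rm tr}\,\mathcal F(r)[\bar u\mathcal F(r')M+uM\mathcal F(r')]$. It becomes an anticommutator because the rest of the integrand is symmetric under $u\leftrightarrow\bar u$. The kernel and the operator are thus
$$
\begin{aligned}
J(\omega,\omega')&=\frac{16}3m_b^2\int_0^1du\,(u\bar u)^3\int_0^\infty\frac{p^2\,dp^2}{D_0^2D_1D_2^2},\\
\mathcal U(r,r')&=g^2\Big[\tfrac12C_2\{\mathcal F^i(r),\mathcal F^i(r')\}+C_1\,{\rm tr}\,\mathcal F^i(r)\mathcal F^i(r')\Big].
\end{aligned}\tag{10}
$$
Denoting the double frequency integral by $J[\mathcal U]$, we obtain
$$
\begin{aligned}
X_T&=-\frac{iC_2}{18\,s\,m_c^2}K_1[g\mathcal F_+]\,\chi_\uparrow,\\
X_L&=\frac{C_2}{9m_c^2}\Big(iK_2[g\mathcal F_-]\,\chi_\downarrow+4K_3[gB^3]\,\chi_\uparrow\Big)+J[\mathcal U]\,\chi_\uparrow .
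\end{aligned}\tag{11}
$$

It remains to sum over $X_s$. At leading power the cut $s$ propagator is a delta function of $n\cdot p_s$. Integrating over $n\cdot q$ at fixed $q^2$ therefore places the two heavy quark fields at the same point, and sets $n\cdot q=m_b$ in the kernels. Let $\langle\cdots\rangle$ be the $B$ expectation value, normalized to $\langle\chi^\dagger\chi\rangle=1$. The interference of (11) with any of the local currents then amounts to the shifts
$$
T_0\to T=T_0+\delta_T,\quad \delta_T=2\langle\chi_\downarrow^\dagger X_T\rangle;\qquad L_0\to L=L_0+\delta_L,\quad\delta_L=2\langle\chi_\uparrow^\dagger X_L\rangle . \tag{12}
$$

The reflection $y\to-y$ removes the matrix elements of $\sigma_\perp\cdot\mathcal F$, $B^3$ and $\sigma^3\mathcal U$. Three functions are left:
$$
\begin{aligned}
\langle\chi^\dagger g\big(\sigma^1\mathcal F^2(r)-\sigma^2\mathcal F^1(r)\big)\chi\rangle&=-2\lambda_2f_\perp(r),\\
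\langle\chi^\dagger\sigma^3gB^3(r)\chi\rangle&=-\lambda_2f_\parallel(r),\\
\langle\chi^\dagger\,\mathcal U(r,r')\chi\rangle&=U(r,r').
\end{aligned}\tag{13}
$$
They are real because the operators are Hermitian. At the origin $\langle\chi^\dagger\sigma^igB^j\chi\rangle=-\lambda_2\delta^{ij}$, with $\lambda_2=(M_{B^*}^2-M_B^2)/4$, so $f_\perp(0)=f_\parallel(0)=1$. The function $2\lambda_2\hat f_\perp$ is the soft function $h_{17}$ of [7]. The other two do not occur in [7,9].

Using $\chi_\downarrow^\dagger\chi_\uparrow=\chi^\dagger\sigma_-\chi/2$, its conjugate, and $\chi_\uparrow^\dagger\chi_\uparrow=\chi^\dagger(1+\sigma^3)\chi/2$, we arrive at our main result:
$$
\boxed{\;
\begin{aligned}
s\,\delta_T&=-\frac{C_2\lambda_2}{9m_c^2}\,K_1[f_\perp],\\
\delta_L&=-\frac{2C_2\lambda_2}{9m_c^2}\Big(K_2[f_\perp]+2K_3[f_\parallel]\Big)+J[U].
\end{aligned}\;}\tag{14}
$$
Corrections are of relative order $\lambda$ and $\alpha_s$. The formula should not be used close to the $J/\psi$, where Coulomb exchange must be resummed.

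The one-gluon kernels are elementary. Put $x=q^2/4m_c^2=\sin^2\theta_0$, $t=m_b\omega/4m_c^2$ and $x+t+i0=\sin^2\theta_1$. Then
$$
\begin{aligned}
F&=\frac3{2x}\Big(\frac{\theta_0}{\sin\theta_0\cos\theta_0}-1\Big),\qquad K_3=\frac3t\big(\theta_0\cot\theta_0-\theta_1\cot\theta_1\big),\\
K_1&=\frac3{t^2}\big(\theta_1^2-\theta_0^2-t\big)-\frac{2x}{t}K_3,\qquad K_2=2K_3-K_1 .
\end{aligned}\tag{15}
$$

Two features of (14) go beyond the picture of [1]. First, the LD term depends on the photon helicity, and $\delta_T=O(1)$ is of the same power as the factorizable loop. Second, for longitudinal photons two gluons are as important as one. For slowly varying $U$ and $q^2\to0$ one has $J[U]=m_b^2\,U(0,0)/(315\,m_c^6)$, which is of order $\lambda$. Such terms are treated as power suppressed in [6] and in the exclusive analysis [15]. The vacuum expectation value of $\mathcal U$ on a light ray is scaleless, so $J[U]$ does not overlap with the factorizable term taken from data.

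The observables follow from the usual helicity decomposition [16]. To first order in $\delta_{T,L}$,
$$
\frac{d\Gamma}{ds}\propto(1-s)^2N,\qquad N=2s\big(|T|^2+C_{10}^2\big)+|L|^2+C_{10}^2 . \tag{16}
$$
The resolved interference with $O_9$, left open in [9], is therefore $2C_9\,{\rm Re}(2s\delta_T+\delta_L)$. The rate also has doubly resolved terms and power corrections to the $O_7$ interference. These are formally of the same order but lack the large factor $C_9$, and we do not compute them.

We have three checks on (14).

1. In the local limit $K_i\to F$, with $J$ dropped, (16) gives $\delta N=-(8C_2\lambda_2F/9m_c^2)(C_7/s+2C_9^{\rm eff})$ at leading order in $s$ for each coefficient. Eq. (32) of [6] has the same prefactor multiplying $C_7(1+6s-s^2)/s+C_9^{\rm eff}(2+s)$. Eq. (36) of [6] corresponds to $s\delta_T=-C_2\lambda_2F(1+3s)/9m_c^2$. All signs and normalizations agree as $s\to0$.
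2. Doing the $\tau$ integral first shows that $K_1$ and $K_2$ are the two form factors of the covariant one-gluon vertex in eqs. (6) and (8) of [6]. Also, $K_1$ is the kernel of the $O_7$ interference in [9,10].
3. Take $\omega+\omega'=0$ and $q^2<0$, and put $\hat s=q_1^2$ and $\beta^2=1-4m_c^2/\hat s$. The discontinuity of $J$ in $\hat s$ is proportional to $(\hat s-q^2)^{-4}\big[\hat s\beta-2m_c^2\ln\frac{1+\beta}{1-\beta}\big]$. The bracket is that of longitudinal photon-gluon fusion into heavy quarks [17], as it must be.

We now apply the result to the forward-backward asymmetry,
$$
A^{FB}(s)=-\frac{3\,C_{10}\,{\rm Re}\,(sC_9^{\rm eff}+2C_7+s\delta_T)}{N}. \tag{17}
$$
The numerator is exactly linear in the charm loop and involves only $f_\perp$. The resolved term is counted as $1/m_b^2$ in [4], relative to the leading rate. Relative to the numerator of (17), it is a first-order correction in $\Lambda/m_b$.

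For $q^2<4m_c^2$ define
$$
\kappa_1=\frac{{\rm Re}\,K_1[f_\perp]}{F},\qquad \kappa_2=\frac{{\rm Re}\,K_2[f_\perp]}{F},\qquad \kappa_3=\frac{{\rm Re}\,K_3[f_\parallel]}{F}, \tag{18}
$$
so that the local approximation is $\kappa_i=1$. Let $q_*^2$ be the zero of (17), and let $C'$ be the slope $d\,{\rm Re}(sT_0)/ds$ there. The zero moves by
$$
\delta q_*^2=\frac{C_2\lambda_2\,m_b^2}{9m_c^2\,C'}\,F(q_*^2)\,\kappa_1 . \tag{19}
$$

Convolutions with $h_{17}$ are usually estimated by scanning model functions [10]. In position space they can be bounded analytically. Put $\Delta_u=m_c^2/u\bar u-q^2$ and use
$$\frac1{\Delta_u-\tau m_b\omega-i0}=\frac{i}{\tau m_b}\int_0^\infty dr\,e^{i\omega r-ir\Delta_u/\tau m_b}$$
in (9). For real $f$ this gives
$$
{\rm Re}\,K_1[f]=\frac{12m_c^2}{m_b}\int_0^1du\int_0^\infty dr\,f(r)\,S\Big(\frac{r\Delta_u}{m_b}\Big),\qquad S(a)=\int_0^1d\tau\,\sin\frac a\tau . \tag{20}
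$$
The function $S$ is odd. For $a>0$ it equals $\sin a-a\,{\rm Ci}(a)$, so $S'=-{\rm Ci}$, and the second mean value theorem gives $|S|\le2/a$. The zeros of ${\rm Ci}$ below $2\pi$ are $0.617$ and $3.384$, where $S=\sin a$ takes the values $0.578$ and $-0.240$. Hence $|S|<7/12$ everywhere.

Our first bound follows. If the range $r_0=\int_0^\infty|f_\perp|\,dr$ is finite, then
$$
|{\rm Re}\,s\delta_T|\le\frac79\,C_2\lambda_2\,\frac{r_0}{m_b},\qquad |\delta q_*^2|\le\frac{7C_2\lambda_2\,m_b\,r_0}{9C'} . \tag{21}
$$
This bound is independent of $m_c$ and $q^2$. It stays finite at $q^2=4m_c^2$, where the local result diverges.

For the second bound, take $q^2<4m_c^2$, so that $\Delta_u>0$. Suppose that $f$ tends to zero at infinity and has finite total variation $\mathcal V=\int_0^\infty|df|$. Since $f(0)=1$, we have $\mathcal V\ge1$. Define
$$c(a)=\int_0^1 2\tau\cos\frac a\tau\,d\tau=\cos a-aS(a),$$
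which satisfies $c(0)=1$ and $c'=-2S$. Integrating (20) by parts gives
$$
\frac{{\rm Re}\,K_1[f]}{F}=\int_0^\infty\big(-df(r)\big)\int_0^1du\,\frac{6m_c^2}{F\Delta_u}\Big[1-c\Big(\frac{r\Delta_u}{m_b}\Big)\Big]. \tag{22}
$$
By (9), $6m_c^2/F\Delta_u$ is a probability density in $u$. It remains to find the range of $c$.

Clearly $c\le1$, and the second mean value theorem gives $|c|\le4/a$. At a stationary point $S=0$, so $c=\cos a$. A minimum below $-1/2$ must therefore have $a<8$ and $\cos a<-1/2$, that is, $2\pi/3<a<4\pi/3$. At a minimum $S$ is decreasing, which in this interval requires $a<3.384$. There $S$ has the single zero $a=2.156$, where $c=-0.553$. Thus $0\le1-c\le1.56$.

The decreasing and increasing parts of $f$ have total weights $(\mathcal V+1)/2$ and $(\mathcal V-1)/2$. Inserting these in (22), we find
$$
-0.78\,(\mathcal V-1)\ \le\ \kappa_i\ \le\ 0.78\,(\mathcal V+1). \tag{23}
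$$
The argument covers $i=2,3$ as well, with $\mathcal V$ the variation of the corresponding profile. In those cases $w_i(\tau)/\tau$ is decreasing. So $w_i$ is an average of the weights $2\tau/\tau_0^2$ on intervals $[0,\tau_0]$, and changing $\tau_0$ only rescales $a$. At $q^2=0$, (21) and (23) also bound the resolved charm term in $B\to X_s\gamma$.

If the field correlation in (13) falls monotonically with distance, then $\mathcal V=1$ and $0\le\kappa_i\le1.56$, whatever its range or shape. The resummed term then has the sign of the local term and exceeds it by at most 56%. We have not derived monotonicity from QCD. Some of the models in [10] oscillate, and for them one must use the general form of (23), or (15) directly.

For illustration, take $C_2=1.1$, $\lambda_2=0.12\ {\rm GeV}^2$, $m_b=4.6$ GeV, $q_*^2=3.4\ {\rm GeV}^2$ and $C'=4.4$. Eqs. (19) and (23) give:

| $m_c$ | $F(q_*^2)$ | $\delta q_*^2$ | range for $\mathcal V=1$ |
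|---|---|---|---|
| 1.2 GeV | 1.99 | $0.097\,\kappa_1\ {\rm GeV}^2$ | $0$ to $+0.15\ {\rm GeV}^2$ |
| 1.5 GeV | 1.45 | $0.045\,\kappa_1\ {\rm GeV}^2$ | $0$ to $+0.07\ {\rm GeV}^2$ |

Without monotonicity, and for any $m_c$, (21) gives $|\delta q_*^2|\le0.16\ {\rm GeV}^2\times(r_0/0.3\ {\rm fm})$. These are leading-power numbers. The next power can be sizable, as the factor $1+3s\approx1.5$ in the local limit shows. For a monotonic profile the shift is one-sided, and it can exceed the symmetric error assigned in [12].

The left-right asymmetry, which equals the lepton polarization asymmetry for massless leptons, is
$$A^{LR}=-\frac{2C_{10}\,{\rm Re}(2sT+L)}{N}.$$
By (14), its numerator is corrected through
$$
{\rm Re}\,(2s\delta_T+\delta_L)=-\frac{2C_2\lambda_2F}{9m_c^2}\,(\kappa_1+\kappa_2+2\kappa_3)+{\rm Re}\,J[U]. \tag{24}
$$
In the local limit, three quarters of the one-gluon term comes from longitudinal photons. It could therefore not have been inferred from the known $O_7$ interference, which is transverse at leading power.

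Much of the longitudinal part cancels against the denominator. At $q_*^2$, where $T_0=0$ and $L_0$ is real at this order, $N_0=L_0^2+(1+2s)C_{10}^2$ and
$$
\frac{\delta A^{LR}}{A^{LR}}=\frac1{L_0}\,{\rm Re}\Big[2s\delta_T+\Big(1-\frac{2L_0^2}{N_0}\Big)\delta_L\Big]. \tag{25}
$$
With $L_0=3.6$, $C_{10}=-4.2$ and $m_c=1.2$ GeV, this equals
$$-0.011\,\big[\kappa_1+0.29\,(\kappa_2+2\kappa_3)\big]+0.08\,{\rm Re}\,J[U].$$
For monotonic profiles, the one-gluon terms reduce $A^{LR}$ by between zero and about 3%. We have no bound on $U$.

To conclude, eq. (14) gives the leading nonlocal charm-loop correction to both parity violating asymmetries, together with the $O_9$ interference in the rate. It replaces the model estimate of [1], the local approximation of [6] and the charm part of the assigned error of [12] by a QCD formula in terms of three soft functions. The forward-backward zero depends only on the one that already appears in $B\to X_s\gamma$, and its shift obeys (21) and (23). The soft functions themselves remain nonperturbative input. Corrections of relative order $\alpha_s$ and $\Lambda/m_b$, the resolved terms of the chromomagnetic operator, and the effect of a hadronic mass cut are not included.

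**References**

[1] M. R. Ahmady, *Momentum Dependent Photon-Vector Meson Coupling and Parity Violating effects in $B\to X_s\ell^+\ell^-$*, OCHA-PP-69 (1995).

[2] A. Ali, T. Mannel and T. Morozumi, Phys. Lett. B273 (1991) 505; J. L. Hewett, Phys. Rev. D53 (1996) 4964.

[3] F. Krüger and L. M. Sehgal, Phys. Lett. B380 (1996) 199.

[4] T. Huber, T. Hurth, J. Jenkins, E. Lunghi, Q. Qin and K. K. Vos, arXiv:1908.07507, Sec. 6.4.

[5] M. B. Voloshin, Phys. Lett. B397 (1997) 275.

[6] G. Buchalla, G. Isidori and S.-J. Rey, hep-ph/9705253. See also J.-W. Chen, G. Rupak and M. J. Savage, hep-ph/9705219.

[7] M. Benzke, S. J. Lee, M. Neubert and G. Paz, arXiv:1003.5012.

[8] G. Bell, M. Beneke, T. Huber and X.-Q. Li, arXiv:1007.3758.

[9] M. Benzke, T. Hurth and S. Turczyk, arXiv:1705.10366.

[10] M. Benzke and T. Hurth, arXiv:2006.00624. See also A. Gunawardana and G. Paz, arXiv:1908.02812.

[11] R. Bartocci and T. Hurth, arXiv:2610.14211; R. Bartocci, P. Böer, K. Brune and T. Hurth, arXiv:2611.14318.

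[12] T. Huber, T. Hurth, J. Jenkins, E. Lunghi, Q. Qin and K. K. Vos, arXiv:2007.04191 and arXiv:2404.03517.

[13] B. Grinstein, M. J. Savage and M. B. Wise, Nucl. Phys. B319 (1989) 271.

[14] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D3 (1971) 1382. For the color dipole picture, see N. N. Nikolaev and B. G. Zakharov, Z. Phys. C49 (1991) 607.

[15] A. Khodjamirian, T. Mannel, A. A. Pivovarov and Y.-M. Wang, arXiv:1006.4945.

[16] K. S. M. Lee, Z. Ligeti, I. W. Stewart and F. J. Tackmann, hep-ph/0612156.

[17] E. Witten, Nucl. Phys. B104 (1976) 445; M. Glück and E. Reya, Phys. Lett. B83 (1979) 98.
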